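# Necessary and sufficient conditions for Weibull and log-normal distributions in controlled growth processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a master equation for growth and division in which the rate of events is an arbitrary bounded nonincreasing function of size. The size factors may have any distribution with a finite logarithmic second moment. We find all limit shapes that arise when the size distribution broadens, with a necessary and sufficient condition for each. The logarithm of the size is asymptotically normal, two-piece normal, generalized gamma, or Gumbel. The Weibull distribution emerges if and only if growth and division balance on the logarithmic scale and the waiting time obeys an explicit condition of von Mises type. Its parameters are then given in closed form, and its shape parameter must tend to zero. This corrects and replaces the Weibull asymptotics proposed by Goh, Kwon, Choi, and Fortin.

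## I. INTRODUCTION

Limit theorems explain why a few distributions appear in many unrelated systems. For sums and for extremes of independent variables, both the possible limits and their domains of attraction are known. It is natural to seek the same description for the skew distributions produced by multiplicative growth.

Goh, Kwon, Choi, and Fortin [1], building on Ref. [2], derived an evolution equation for elements that grow and divide at constant rates. From a formal expansion they concluded that binary fission yields an asymptotically exact Weibull distribution with vanishing shape parameter. They left its uniqueness and range of validity open. Later studies compared Weibull and log-normal forms for this equation [3] and added interactions [4]. Constant-rate equations are by now well understood through the Mellin transform and Lévy processes [5], and the central limit theorem makes their bulk log-normal. Exact Weibull laws are known for specially chosen fragmentation kernels [6], but such examples do not give a domain of attraction.

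For position-dependent rates, the closest work is that of Stone [7], whose time-change method gives Bessel-type limits for regularly varying waiting times. Related solvable cases are oscillating Brownian motion [8], sluggish random walks [9], and diffusion with exponentially varying diffusivity [10,11]. These works compute the limit for a given form of the rate.

Here we allow any monotone rate and also prove the converse statements. The sufficiency of cases (a), (c), and (d) below is essentially classical. To our knowledge, the criteria in cases (b) and (e), the completeness of the list, and the characterization of Weibull asymptotics in Theorem 2 are new.

The paper has five sections. Section II introduces the model and the standard results used. Section III states and proves the classification. Section IV gives examples, including the model of Ref. [1], and Sec. V discusses the scope of the results.

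## II. MASTER EQUATION

Consider noninteracting elements, each of which changes its size $x$ by a random factor $e^\xi$ with the transition rate

$$\omega(x\to x')=\frac1{\tau(\ln x)}\int\nu(d\xi)\,\delta(x'-e^\xi x).\tag1$$

The probability measure $\nu$ describes growth ($\xi>0$) and division ($\xi<0$), and $\tau$ is the mean waiting time. We write $m=\mathbb E\xi$, $s^2=\mathbb E\xi^2$, and $\tau_\pm=\tau(\pm\infty)$. Throughout we assume only that

$$0<s^2<\infty,\qquad \tau\text{ is finite and nondecreasing},\qquad \tau_->0 .$$

The distribution of $X=\ln x$ obeys

$$\partial_tF(X,t)=\int\nu(d\xi)\,\frac{F(X-\xi,t)}{\tau(X-\xi)}-\frac{F(X,t)}{\tau(X)},\tag2$$

and we start from $X=0$. As noted in Ref. [1], self-size production at a constant rate leaves this equation unchanged. The fission equation analyzed there is the special case

$$\tau=\frac1{\lambda+r},\qquad \nu=\frac{\lambda\,\delta_{\ln(1+b)}+r\,\delta_{\ln(1-\beta)}}{\lambda+r}.\tag3$$

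Let $S_k=\xi_1+\dots+\xi_k$, and let $\mathcal E_k$ be independent unit exponential variables. The solution of Eq. (2) is the law of the process $X_t$ that visits $S_0,S_1,\dots$ and stays at $S_k$ for a time $\tau(S_k)\mathcal E_k$. Let $T(y)$ be its first passage time above $y$, and define

$$M_1(y)=\int_0^y\tau,\quad M_2(y)=\int_0^yM_1,\quad V(y)=\int_0^y\tau^2,\quad \ell(y)=\frac{\sqrt{V(y)}}{\tau(y)} .$$

We use three standard results. Constants $C_\nu$ depend only on $\nu$.

**Convergence of types** [12]. Suppose $(U_n-\mu_n)/\sigma_n\Rightarrow Z$ with $Z$ nondegenerate, and $(U_n-\mu_n')/\sigma_n'\Rightarrow Y$. Then $\sigma_n/\sigma_n'\to\alpha$, where $\alpha=0$ exactly when $Y$ is degenerate. If $\alpha>0$, then $(\mu_n-\mu'_n)/\sigma_n'\to\delta$ and $Y\overset d=\alpha Z+\delta$, and we say that $Y$ has the type of $Z$. In particular, a nondegenerate limit of laws of one type has that type.

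**De Haan's theorem** [13]. There is a function $a>0$ with $\tau(y+za(y))/\tau(y)\to e^z$ for all $z$ if and only if $\tau M_2/M_1^2\to1$. In that case $a\sim M_1/\tau=o(y)$, and $M_2(y+za(y))/M_2(y)\to e^z$.

**Renewal estimates** [12,14]. For $m\ge0$, the renewal measures of the ascending and descending ladder heights of $S$ give mass at most $C_\nu$ to any unit interval. The overshoot of $S$ above a level is tight, uniformly in the level. For $m>0$ its mean is at most $C_\nu$, and so is the expected number of visits to any unit interval.

## III. ASYMPTOTIC SOLUTIONS

We say that the system has a *broad limit* $Z$ if $(X_t-\mu_t)/\sigma_t\Rightarrow Z$ for some $\mu_t$ and some $\sigma_t\to\infty$, with $Z$ nondegenerate.

**Theorem 1.** *A broad limit exists if and only if one of the following holds. It is unique up to type.*

**(a)** $m<0$. *Then $Z$ is standard normal, with $M_1(\mu_t)=mt$ and $\sigma_t^2=s^2t/\tau_-$.*

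**(b)** $m>0$, *and $\tau(y+z\ell(y))/\tau(y)\to1$ as $y\to\infty$ for every $z$. Then $Z$ is standard normal, with $M_1(\mu_t)=mt$ and $\sigma_t=s\ell(\mu_t)/\sqrt m$.*

**(c)** $m=0$ *and $\tau_+<\infty$. Then $\mu_t=0$, $\sigma_t=s\sqrt t$, and $Z$ has density proportional to $\tau_\pm e^{-\tau_\pm z^2/2}$ for $\pm z>0$.*

**(d)** $m=0$, $\tau_+=\infty$, *and $\tau$ is regularly varying with index $p\ge0$. Then $\mu_t=0$, $\sigma_t^2\tau(\sigma_t)\sim s^2t$, and $Z$ has density proportional to $z^p\exp[-2z^{p+2}/(p+2)^2]$ on $z>0$.*

**(e)** $m=0$, *and as $y\to\infty$,*

$$\frac{\tau(y)M_2(y)}{M_1(y)^2}\to1,\qquad \frac{M_1(y)}{\tau(y)}\to\infty .\tag4$$

*Then $M_2(\mu_t)=s^2t/2$, $\sigma_t=M_1(\mu_t)/\tau(\mu_t)$, and $Z$ has the Gumbel law $\mathbb P(Z>z)=\exp(-e^z)$.*

For the Weibull distribution no assumption of broadening is needed.

**Theorem 2.** *There exist $\gamma_t,\eta_t>0$ such that*

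$$\sup_{x>0}\left|\mathbb P(e^{X_t}>x)-e^{-(x/\eta_t)^{\gamma_t}}\right|\to0\tag5$$

*if and only if $m=0$ and Eq. (4) holds. One may then take*

$$M_2(\ln\eta_t)=\frac{s^2t}2,\qquad \gamma_t=\frac{\tau(\ln\eta_t)}{M_1(\ln\eta_t)}\to0 .\tag6$$

Theorem 1 is proved in Secs. III A–C, and Theorem 2 in Sec. III D. When $\sigma_t\to\infty$, we can choose $t_n\to\infty$ with $\sigma_t\ge(1-1/n)\sigma_{t_n}$ for all $t\ge t_n$. We call these *minimal times*.

### A. Unbalanced growth

**Lemma 1.** *Let $m>0$, and let $g$ be monotone with $0<g\le g_*$. For $y>0$ put $N=\min\{k:S_k>y\}$ and*

$$T=\sum_{k<N}g(S_k)\mathcal E_k,\qquad G=\int_0^yg,\qquad V_g=\int_0^yg^2 .$$

*Then $\mathbb E|mT-G|\le C_\nu(\sqrt{V_g}+g_*)$. If $g$ and $y$ vary so that $g_*^2/V_g\to0$, then $(mT-G)/\sqrt{s^2V_g/m}$ converges to a standard normal variable.*

*Proof.* For monotone $h$ with $0\le h\le h_*$, write

$$\int_0^yh=\sum_{k<N}h(S_k)\xi_{k+1}+\varepsilon_h,\qquad
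\varepsilon_h=\sum_{k<N}\int_0^{\xi_{k+1}}[h(S_k+v)-h(S_k)]\,dv-\int_y^{S_N}h .$$

The total variation of $h$ is at most $h_*$. The renewal estimates therefore give $\sum_k\mathbb E|h(S_k+v)-h(S_k)|\le C_\nu(1+|v|)h_*$. Since $\mathbb E\xi^2<\infty$ and the mean overshoot is bounded, $\mathbb E|\varepsilon_h|\le C_\nu h_*$.

Taking $h=g^2$ gives

$$m\sum_{k<N}g(S_k)^2-V_g=\sum_{k<N}g(S_k)^2(m-\xi_{k+1})-\varepsilon_{g^2}.$$

The sum on the right is a stopped martingale. Taking expectations shows that $m\,\mathbb E\sum_{k<N} g(S_k)^2\le V_g+C_\nu g_*^2$. The variance of that martingale is thus at most $C_\nu g_*^2(V_g+g_*^2)$. Hence $m\sum_{k<N} g(S_k)^2/V_g\to1$ in probability when $g_*^2/V_g\to0$.

Taking $h=g$ gives

$$mT-G=\sum_{k<N}g(S_k)(m\mathcal E_k-\xi_{k+1})-\varepsilon_g .$$

The martingale increments have conditional variances $s^2g(S_k)^2$, which proves the first claim. If $g_*^2/V_g\to0$, they satisfy the Lindeberg condition, and the martingale central limit theorem [15] proves the second. ∎

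Let $m>0$. The lemma applies to $T(y)$ with $g=\min\{\tau,\tau(y)\}$, for which $g_*^2/V_g=\ell(y)^{-2}$. Since $\inf_kS_k$ is finite, for each $\epsilon>0$ there is an $L$ such that

$$\mathbb P(T(y+L)\le t)-\epsilon\le\mathbb P(X_t>y)\le\mathbb P(T(y)\le t).\tag7$$

*A broad limit requires $\ell\to\infty$.* Suppose that $\ell(y_n)$ is bounded along some $y_n\to\infty$. Put $t_n=M_1(y_n)/m+K\tau(y_n)$. For large $K$, the lemma gives $0\le t_n-T(y_n)\le2K\tau(y_n)$ with probability at least $1-\epsilon$.

After time $T(y_n)$, each sojourn at or above $X_{T(y_n)}$ has mean duration at least $\tau(y_n)$. With high probability, a fixed number of these sojourns outlasts $2K\tau(y_n)$. The displacement during the corresponding steps has a law independent of $n$, and the overshoot is tight.

Thus $X_{t_n}$ lies in a window of bounded length with probability as close to one as we wish. Under a broad limit, such a window has asymptotic probability at most the largest atom of $Z$, which is less than one. This is a contradiction.

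*The limit when $\ell\to\infty$.* Define

$$y_t=M_1^{-1}(mt),\qquad \Sigma_t=\sqrt{s^2V(y_t)/m},\qquad y_t(z)=M_1^{-1}(mt+z\Sigma_t).$$

For $y<y'$ we have $V(y')-V(y)\le\tau(y')[M_1(y')-M_1(y)]$, and $\tau=o(\sqrt V)$. It follows that $V(y_t(z))\sim V(y_t)$. Likewise, a shift by a fixed $L$ changes $V$ by $o(V)$ and $M_1$ by $o(\sqrt V)$. Lemma 1 and Eq. (7) now give

$$X_t=y_t(\mathcal N_t),\qquad \mathcal N_t\Rightarrow\text{standard normal}.\tag8$$

Assume the condition in (b). Since $\ell\le\sqrt y$, we have $V(y)\ge K\ell\,\tau(y-K\ell)^2$ for each $K$ and large $y$. This gives $\liminf\ell\ge K$, so $\ell\to\infty$. The condition also gives $y_t(z)-y_t\sim z\Sigma_t/\tau(y_t)$, and Eq. (8) yields the limit stated in (b).

Conversely, assume a broad limit. By Eq. (8), the concave functions $[y_t(z)-\mu_t]/\sigma_t$ converge locally uniformly to a nonconstant, nondecreasing, concave function $q$. For $h>0$, set $t'=t+h\Sigma_t/m$. Then $\Sigma_{t'}\sim\Sigma_t$, so

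$$q(z+h)=\alpha q(z)+\delta,\qquad \alpha=\lim\sigma_{t'}/\sigma_t .$$

Minimal times give $\alpha\ge1$. Hence $q'(z+h)\ge q'(z)$, and concavity forces $q$ to be linear. The derivatives $\Sigma_t/[\sigma_t\tau(y_t(z))]$ then converge locally uniformly to a positive constant. It follows that $\sigma_t$ is asymptotically proportional to $\ell(y_t)$ and that $\tau$ is asymptotically constant on this scale around $y_t$. This is the condition in (b).

For $m<0$, reflect the axis and apply Lemma 1 with $g(y)=\min\{\tau(-y),\tau(K)\}$. The truncation matters only if $\sup_kS_k>K$, an event whose probability vanishes as $K\to\infty$. Here $V_g\sim\tau_-^2y$. The reflected form of Eq. (7) shows that $[M_1(X_t)-mt]/\sqrt{s^2\tau_-t}$ is asymptotically standard normal. Since $M_1'\to\tau_-$ at $-\infty$, case (a) follows.

### B. Balanced growth

Let $m=0$. For a nondecreasing $\tau_\infty:\mathbb R\to[0,\infty]$, not identically zero, put

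$$z_-=\sup\{z:\tau_\infty(z)=0\},\qquad z_+=\inf\{z:\tau_\infty(z)=\infty\}.$$

For Brownian motion $B$ started from $Y_0$, define for $u>0$

$$A(v)=\int_0^v\tau_\infty(B_{v'})\,dv',\qquad Y_u=B_{\inf\{v:A(v)>u\}} .$$

The process $Y$ has generator $(2\tau_\infty)^{-1}\partial_z^2$. It is reflected at $z_-$ and frozen on $[z_+,\infty)$. If $z_-<z_+$ and $\mathbb P(Y_0<z_+)>0$, the law of $Y_u$ on $[z_-,z_+)$ has a density that is positive in the interior [16]. Directly from the definition,

$$Y_u\to\max(Y_0,z_-)\quad(u\downarrow0),\qquad Y_u\to\max(Y_0,z_+)\quad(u\to\infty,\ z_+<\infty).\tag9$$

The next lemma adapts Stone's argument [7].

**Lemma 2.** *Let $\sigma_n\to\infty$, and suppose that*

$$\tau_n(z)\equiv\frac{\sigma_n^2\,\tau(\mu_n+\sigma_nz)}{s^2\Delta_n}\to\tau_\infty(z)$$

*at continuity points. Start the process so that $(X_0-\mu_n)/\sigma_n\Rightarrow Y_0$. Then $(X_{u_n\Delta_n}-\mu_n)/\sigma_n\Rightarrow Y_u$ whenever $u_n\to u>0$.*

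*Proof.* By Donsker's theorem and Skorokhod's representation, we may assume that the rescaled unit-rate walks $B^n$ converge to $B$ locally uniformly, almost surely. The rescaled process $X$ is $B^n$ time-changed by the inverse of $A_n(v)=\int_0^v\tau_n(B^n_{v'})\,dv'$.

Before $B$ reaches $[z_+,\infty)$, dominated convergence gives $A_n\to A$. Afterwards Fatou's lemma gives $A_n\to\infty=A$. The inverse clocks therefore converge unless $A$ equals $u$ on an interval. That would require $z_-<z_+$ and $Y_u=z_-$, which has probability zero. ∎

In cases (c) and (d), take $\Delta=t$ and $Y_0=0$. In (c), $\tau_\infty=\tau_\pm$ on the two half-lines, so $Y$ is oscillating Brownian motion and $Y_1$ has the stated density [8].

In (d), $\tau_\infty(z)=z^p$ for $z>0$ and vanishes for $z<0$. By Itô's formula, $4Y^{p+2}/(p+2)^2$ is a squared Bessel process of dimension $2(p+1)/(p+2)$ started from zero. Its gamma law at time one gives the stated density.

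In case (e), we have $\sigma_t^2\tau(\mu_t)\sim s^2t/2$. De Haan's theorem gives $\tau_\infty(z)=e^z/2$ for $\Delta=t$. The rescaled starting point now escapes to $-\infty$, so we must control the time needed to reach $y_K=\mu_t-K\sigma_t$.

The walk passes $y_K$ within $O(\mu_t^2)$ steps in probability. The time spent below zero before then is therefore $O(\mu_t^2)$ in probability. This is $o(t)$, because $\tau_+=\infty$ implies $M_2(y)/y^2\to\infty$.

Next consider visits to $I_j=(y_K-j-1,y_K-j]$ before $T(y_K)$, and split the path at its ascending ladder epochs. By the duality lemma [12], the expected occupation of one piece is a translate of the descending ladder renewal measure. Each piece thus visits $I_j$ at most $C_\nu$ times on average. Only pieces starting in $(y_K-j-1,y_K]$ contribute, and their expected number is at most $C_\nu(j+1)$. The expected time spent in $(0,y_K]$ is consequently at most

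$$C_\nu\sum_{0\le j\le y_K}(j+1)\tau(y_K-j)\le C_\nu M_2(y_K+2)\sim \tfrac12C_\nu e^{-K}s^2t .$$

Hence $\lim_{K\to\infty}\limsup_{t\to\infty}\mathbb P(T(y_K)>\epsilon t)=0$ for each $\epsilon>0$.

Restart the process at $T(y_K)$. The overshoot is tight, so Lemma 2 applies with $Y_0=-K$, uniformly for $u\in[1-\epsilon,1]$. By Itô's formula, $2e^Y$ is the squared modulus of a planar Brownian motion, started at squared distance $2e^{-K}$. This is Lamperti's relation [11]. Letting $K\to\infty$ and then $\epsilon\to0$ shows that $\exp[(X_t-\mu_t)/\sigma_t]$ converges to a unit exponential variable, which proves (e).

### C. Absence of other limit shapes

Let $m=0$, and assume a broad limit $Z$. We may suppose that $\tau_+=\infty$, since otherwise (c) holds. Shift $Z$ so that $\mathbb P(Z<0)$ and $\mathbb P(Z>0)$ are positive, and set $\Delta_t=\sigma_t^2\tau(\mu_t)/s^2$.

By Helly's theorem, every sequence of times tending to infinity has a subsequence $t_n$ along which

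$$\tau(\mu_{t_n}+\sigma_{t_n}z)/\tau(\mu_{t_n})\to\tau_\infty(z),\qquad z_-\le0\le z_+ .\tag{10}$$

Apply Lemma 2 from time $t_n$ onward, with $Y_0\overset d=Z$. Whenever $Y_u$ is nondegenerate, convergence of types gives

$$Y_u\overset d=\alpha_uZ+\delta_u,\qquad \alpha_u=\lim_n\sigma_{t_n+u\Delta_{t_n}}/\sigma_{t_n}.\tag{11}$$

The diffusion must therefore preserve the shape of its own distribution. We now determine when this is possible.

*Support of $Z$.* Along minimal times, $Y_u$ is nondegenerate and $\alpha_u\ge1$. If $z_+<\infty$, Eq. (9) strictly shrinks the distance between a negative and a positive quantile of $Z$ as $u\to\infty$, contradicting $\alpha_u\ge1$. So $z_+=\infty$ along these times. By Eq. (11), $Z$ has a density $\varphi$ that is positive on an interval $J=(z_0,\infty)$, with $z_0\ge-\infty$, and zero elsewhere.

Now take any subsequence in Eq. (10). If $z_+<\infty$, or if $\mathbb P(Z<z_-)>0$, Eq. (9) produces a nondegenerate limit with an atom. This cannot have the type of $Z$. Thus $z_+=\infty$, and $(\alpha_u,\delta_u)$ is continuous and starts from $(1,0)$. Comparing supports gives $z_-=z_0$, and $\alpha_uz_0+\delta_u=z_0$ if $z_0$ is finite.

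*Equation for the shape.* Put $w=1/\tau_\infty$ on $J$. For smooth $\psi$ with $\psi'$ compactly supported in $J$,

$$\mathbb E\psi(Y_u)-\mathbb E\psi(Z)=\frac12\int_0^u\mathbb E[(w\psi'')(Y_v)]\,dv .\tag{12}$$

The integrand is continuous in $v$, because $Z$ has a density. Choose $\psi_1,\psi_2$ whose derivatives are nonnegative and supported on disjoint intervals. The map $(\alpha,\delta)\mapsto(\mathbb E\psi_i(\alpha Z+\delta))_{i=1,2}$ then has nonzero Jacobian. Hence $\alpha_u$ and $\delta_u$ are continuously differentiable.

Define

$$W_u(z)=w(\alpha_uz+\delta_u),\qquad a_u=2\alpha_u\dot\delta_u,\qquad c_u=2\alpha_u\dot\alpha_u .$$

Differentiating Eq. (12) gives, in the sense of distributions on $J$,

$$(W_u\varphi)'=-(a_u+c_uz)\varphi .\tag{13}$$

The function $W_u\varphi$ is eventually monotone and is integrable at $+\infty$, so it tends to zero there. Therefore

$$W_u=(a_u+c_uR)\,h,\qquad h(z)=\frac{\mathbb P(Z>z)}{\varphi(z)},\qquad R(z)=\mathbb E[Z\mid Z>z].\tag{14}$$

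Here $R$ is finite if some $c_u\neq0$, and the term is absent otherwise. Since $W_u>0$ and $R(z)\ge z$, we have $(a_u,c_u)\ne(0,0)$ and $c_u\ge0$.

*The ratio $a_u:c_u$ is constant.* If $z_0$ is finite, this follows from $a_u+c_uz_0=0$. Let $J=\mathbb R$, and suppose that the ratio varies. By continuity it takes infinitely many values, and the functions $W_u$ span the two-dimensional space $\mathcal V$ with basis $h$ and $\tilde h=Rh$.

The distributional derivative $\partial_uW_u=(\dot\delta_u+\dot\alpha_uz)W_u'/\alpha_u$ also lies in $\mathcal V$. Thus $(a+cz)(ah'+c\tilde h')\in\mathcal V$ for infinitely many ratios $a:c$. All three coefficients of this quadratic form must lie in $\mathcal V$:

$$h'=(k_1+k_2R)h,\qquad \tilde h'+zh'=(k_3+k_4R)h,\qquad z\tilde h'=(k_5+k_6R)h .$$

The identity $z^2h'-z(\tilde h'+zh')+z\tilde h'=0$ becomes

$$z^2(k_1+k_2R)-z(k_3+k_4R)+k_5+k_6R=0 .\tag{15}$$

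Dividing by $z^2R$ and letting $z\to+\infty$ gives $k_2=0$. The hazard rate $1/h$ is then proportional to $e^{-k_1z}$. It must be integrable at $-\infty$, so $k_1<0$ and $Z$ is of Gumbel type. In particular, $R(z)\to\mathbb EZ$ is finite as $z\to-\infty$. Dividing Eq. (15) by $z^2$ in that limit gives $k_1=0$, a contradiction.

*Possible shapes.* Equation (14) now shows that $w(\alpha_uz+\delta_u)$ is a multiple of $w(z)$ for every $u$. There are two possibilities.

- If $c_u\equiv0$, then $J=\mathbb R$, $\alpha_u\equiv1$, and $\delta_u$ is strictly increasing. The monotone function $\tau_\infty$ must be proportional to $e^{\kappa z}$. By Eq. (14), so is the hazard rate. Hence $\kappa>0$ and $Z$ is of Gumbel type.
- If $c_u>0$, the maps $z\mapsto\alpha_uz+\delta_u$ fix $\zeta=-a_u/c_u$, and $\alpha_u$ is strictly increasing. Then $\tau_\infty=k_\pm|z-\zeta|^p$ on the two sides of $\zeta$ within $J$. If $z_0$ is finite, then $\zeta=z_0$, and monotonicity gives $p\ge0$. If $J=\mathbb R$, then $\tau_\infty$ is bounded above and away from zero near $\zeta$, so $p=0$.

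Integrating Eq. (13) at $u=0$ gives

$$\varphi\propto\tau_\infty\exp\Big[-\int^z(a_0+c_0v)\,\tau_\infty(v)\,dv\Big].$$

These are the shapes in (e), (d), and (c), respectively. They are of distinct types, and $\varphi$ determines $\tau_\infty$ up to a constant factor. We may choose the origin of $Z$ different from $\zeta$, so that $\tau_\infty(0)=1$ fixes this factor. All subsequential limits then agree, and Eqs. (10) and (11) hold as $t\to\infty$.

*Conditions on $\tau$.* Starting from a large $t_0$, define $t_{j+1}=t_j+\Delta_{t_j}$, and abbreviate $\mu_j=\mu_{t_j}$ and $\sigma_j=\sigma_{t_j}$. Then $t_j\to\infty$ and

$$\sigma_{j+1}/\sigma_j\to\alpha_1,\qquad(\mu_{j+1}-\mu_j)/\sigma_j\to\delta_1 ,$$

where $\alpha_1,\delta_1$ are the values at $u=1$.

In the Gumbel case $\delta_1>0$, so each large $y$ lies in some $[\mu_j,\mu_{j+1})$. Set $a(y)=\sigma_j/\kappa$. The convergence in Eq. (10) is locally uniform, so $\tau(y+za(y))/\tau(y)\to e^z$, with $a(y)\to\infty$. De Haan's theorem gives Eq. (4).

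In the remaining cases $\alpha_1>1$, and $\mu_j+\zeta\sigma_j$ changes by $o(\sigma_j)$ at each step. Since $\sigma_j$ grows geometrically, $\mu_j+\zeta\sigma_j=o(\sigma_j)$. Consequently

$$\frac{\tau(\sigma_jz)}{\tau(\sigma_j)}\to\frac{\tau_\infty(\zeta+z)}{\tau_\infty(\zeta+1)}\qquad(z\ne0).$$

For $z<0$ the left side tends to zero, since $\tau_+=\infty$. This excludes $J=\mathbb R$. For $z>0$ the limit is $z^p$, locally uniformly. The ratios $\sigma_{j+1}/\sigma_j$ are bounded, so $\tau$ is regularly varying with index $p$. This is case (d), and Theorem 1 is proved. ∎

### D. Weibull distributions

Case (e) implies Eqs. (5) and (6), because convergence to a continuous distribution function is uniform.

Conversely, Eq. (5) gives $(X_t-\mu_t)/\sigma_t\Rightarrow Z$, where $Z$ is Gumbel, $\mu_t=\ln\eta_t$, and $\sigma_t=1/\gamma_t$. Case (a) excludes $m<0$. For $m\ge0$ it suffices, by Theorem 1, to show that $\sigma_t\to\infty$. Suppose instead that $\sigma_n\equiv\sigma_{t_n}\to\sigma<\infty$ along some $t_n\to\infty$. Write $\mu_n=\mu_{t_n}$, and note that $\mathbb P(\xi>2h)>0$ for some $h>0$.

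*The case $\sigma=0$.* Put $t_n'=t_n+\tau(\mu_n)$. An element in $[\mu_n,\mu_n+\sigma_n]$ at time $t_n$ does not move before $t_n'$ with probability at least $e^{-1}$. This shrinking window thus retains a fixed fraction of the mass. Equation (5) at time $t_n'$ then forces $X_{t_n'}-\mu_n\to0$ in probability.

However, an element in $[\mu_n-\sigma_n,\mu_n]$ jumps by more than $2h$ and then stays put until $t_n'$ with probability at least $(1-e^{-1})e^{-1}\mathbb P(\xi>2h)$. This is a contradiction.

*The case $\sigma>0$.* Pass to a subsequence with $\tau(\mu_n+y)/\tau(\mu_n)\to\tau_\infty(y)$ at continuity points. Then $\tau_\infty\le1$ for $y<0$ and $\tau_\infty\ge1$ for $y>0$. Let $Y_0=\sigma Z$ be independent of the walk, and define

$$N(u)=\min\Big\{j:\sum_{k\le j}\tau_\infty(Y_0+S_k)\mathcal E_k>u\Big\},\qquad Y_u=Y_0+S_{N(u)} .$$

The index $N(u)$ is finite because the walk visits $(0,\infty)$ infinitely often. Almost surely, every $Y_0+S_k$ is a continuity point of $\tau_\infty$, and no partial sum equals $u>0$. Hence $X_{t_n+u\tau(\mu_n)}-\mu_n\Rightarrow Y_u$.

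With positive probability $Y_u=Y_0>0$, so $Y_u$ is nondegenerate and $Y_u\overset d=\alpha_uZ+\delta_u$. This law has full support, whereas $Y_u$ avoids the zero set of $\tau_\infty$. Thus $\tau_\infty>0$ everywhere, and $(\alpha_u,\delta_u)\to(\sigma,0)$ as $u\downarrow0$.

Let $Y_u^*=\max_{k\le N(u)}(Y_0+S_k)$. An element above zero stays put for a time $u$ with probability at least $e^{-u}$. An element below zero jumps within that time with probability at least $1-e^{-u}$. For $y>0$, therefore,

$$(1-e^{-u})\,\mathbb P(-1<Y_0<0)\,\mathbb P(\xi>y+1)\le\mathbb P(Y_u^*>y)\le e^u\,\mathbb P(Y_u>y).$$

So the upper tails of both $\xi$ and $Y_u^*$ decay doubly exponentially.

Let $\Lambda$ be the first strictly positive value of $S$. The renewal estimates give $\mathbb P(\Lambda>y)\le C_\nu\sum_{j\ge0}\mathbb P(\xi>y+j)$. Hence $\Phi(k)=1-\mathbb Ee^{k\Lambda}$ is entire and of order at most one.

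If $\Phi$ had finitely many zeros, Hadamard's theorem would make it a polynomial times an exponential. Since $\Phi(k)\to1$ as $k\to-\infty$, the polynomial would be constant, contradicting $\Phi(0)=0$. All zeros have nonnegative real part, and zero is the only real one. So $\Phi$ has a nonreal zero $\kappa$ with $\operatorname{Re}\kappa\ge0$. By the Wiener–Hopf factorization [12], $\Phi(k)$ is a factor of $1-\mathbb Ee^{k\xi}$ in this half-plane, and thus $\mathbb Ee^{\kappa\xi}=1$.

The martingale $e^{\kappa(Y_0+S_j)}$ is dominated up to $N(u)$ by the integrable variable $e^{Y_u^*\operatorname{Re}\kappa}$. Optional stopping and $\mathbb Ee^{kZ}=\Gamma(1+k)$ give

$$e^{\kappa\delta_u}\,\Gamma(1+\kappa\alpha_u)=\Gamma(1+\kappa\sigma).\tag{16}$$

At $(\alpha,\delta)=(\sigma,0)$, the logarithmic derivatives of the left side are $\kappa\Psi(1+\kappa\sigma)$ and $\kappa$, where $\Psi=\Gamma'/\Gamma$. They are linearly independent over $\mathbb R$, because

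$$\operatorname{Im}\Psi(1+\kappa\sigma)=\sum_{j\ge1}\frac{\sigma\operatorname{Im}\kappa}{|j+\kappa\sigma|^2}\neq0 .$$

By the inverse function theorem, Eq. (16) forces $(\alpha_u,\delta_u)=(\sigma,0)$ for small $u$. But $m\ge0$ and $s>0$ imply $\mathbb Ee^\xi>1$, and so

$$\mathbb Ee^{Y_u}-\mathbb Ee^{Y_0}=(\mathbb Ee^\xi-1)\,\mathbb E\sum_{k<N(u)}e^{Y_0+S_k}>0 .$$

This contradiction proves Theorem 2. ∎

## IV. EXAMPLES

For the constant rates of Eq. (3), put

$$D=\lambda\ln(1+b)+r\ln(1-\beta),\qquad C=\lambda[\ln(1+b)]^2+r[\ln(1-\beta)]^2 .$$

Cases (a)–(c) give a log-normal limit with $\mu_t=Dt$ and $\sigma_t^2=Ct$ for all parameter values, as the ordinary central limit theorem also shows. The conclusion of Ref. [1] that the Weibull law is asymptotically exact for $D>0$ is therefore incorrect. The expansion there is made at fixed $y=\ln(x/\eta)$ as $\gamma\to0$, while the bulk of the distribution has $\gamma y$ of order one. Indeed, the proposed $\gamma\simeq(Ct)^{-1/2}$ gives $\ln x$ the variance $\pi^2Ct/6$, instead of the exact $Ct$.

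Now keep the same two size factors, and let both rates decrease with size by a common factor. The balance condition $m=0$ is $D=0$, the boundary of the region proposed in Ref. [1]. If $\tau\propto\exp[(\ln x)^q]$ for large $x$, with $0<q<1$, then Eq. (4) holds. At balance the size distribution is asymptotically Weibull, with

$$\ln\eta_t\sim(\ln t)^{1/q},\qquad \gamma_t\sim q\,(\ln t)^{1-1/q}.$$

For $m>0$, the same waiting time satisfies (b), and the distribution is log-normal.

A weaker slowdown, $\tau\propto(\ln x)^p$ with $p>0$, leads at balance to case (d). For the stronger slowdown $\tau\propto1+x^q$ with $q>0$, the ratio $M_1/\tau$ stays bounded. Theorem 2 then rules out a Weibull limit for every $\nu$, although the diffusion approximation at balance would predict one with $\gamma=q$.

## V. DISCUSSION

We have determined all broad limits of Eq. (2) and their domains of attraction. Without balance, only the log-normal distribution can appear. With balance and an unbounded waiting time, the limits form one family, indexed by $\theta=\lim\tau M_2/M_1^2\in[1/2,1]$. Cases (d) and (e) combine into the statement that

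$$\frac{2\theta\,M_2(X_t)}{s^2t}$$

converges to a gamma variable of shape $\theta$. The Weibull distribution is the endpoint $\theta=1$. It is universal in the sense that it depends on the growth and division factors only through $m=0$ and $s^2$.

The results assume a monotone waiting time and a law of size factors that does not depend on size. They do not cover size-dependent changes in the number of elements, which introduce selection, or the stationary power laws produced by a source of uniform size. Limits of bounded width other than the Weibull law are also not classified here.
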